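# The Complexity of Finding Interval Minors in Ordered Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bourneuf, Cocquet, Tang and Thomassé gave a polynomial-time algorithm that finds $K_t$ as an interval minor of an ordered graph or rules out $K_{f(t)}$, where $f$ is triply exponential. They asked how small $f$ can be, and whether the exact problem is fixed-parameter tractable. We answer both questions. Under Gap-ETH, distinguishing graphs with a $K_T$ interval minor from graphs with no $K_t$ interval minor takes time $n^{\Theta(1+t/\log(2T/t))}$, for all $T\ge t$. In particular, polynomial time is achievable exactly when $f$ is at least exponential. The exact problem is W[1]-hard, and approximation within $n^{1-\varepsilon}$ is NP-hard.

We also determine the parameterized complexity of testing for an arbitrary interval minor on every class of host graphs closed under subgraphs. The problem is fixed-parameter tractable if the class satisfies an analogue of the flat wall theorem, and W[1]-hard otherwise.

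## 1 Introduction

Graph minors have a good algorithmic theory. Robertson and Seymour [20] showed that minor testing is fixed-parameter tractable (FPT). More recently, Gorsky, Seweryn and Wiederrecht [12] gave a randomized algorithm, polynomial in both $n$ and $t$, that finds a $K_t$ minor or a structural decomposition with parameters polynomial in $t$. By a result of Joret and Wood [16], this decomposition excludes a complete minor of size polynomial in $t$. We determine how much of this picture survives for interval minors, the counterpart of minors for ordered graphs introduced by Fox [11].

An *ordered graph* is a graph with a linear order on its vertices. Let $H$ and $G$ be ordered graphs, where $H$ has vertices $u_1<\dots<u_h$. A *model* of $H$ in $G$ is a sequence of nonempty intervals $I_1<\dots<I_h$ of $V(G)$ with an edge between $I_i$ and $I_j$ whenever $u_iu_j\in E(H)$. The intervals can always be enlarged to partition $V(G)$. If a model exists, $H$ is an *interval minor* of $G$. We write $\operatorname{cim}(G)$ for the largest $t$ such that $K_t$ is an interval minor of $G$. Throughout, $n=|V(G)|$, logarithms are in base 2, and our algorithms are deterministic.

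For a function $f$ with $f(t)\ge t$, an *$f$-approximation* takes $G$ and $t$ as input. It answers Yes if $\operatorname{cim}(G)\ge f(t)$ and No if $\operatorname{cim}(G)<t$. Bourneuf, Cocquet, Tang and Thomassé [4] found a polynomial-time $f$-approximation with $f$ triply exponential, and proved that the exact problem is NP-complete. They left open whether there is a constant-factor approximation, and whether there is an exact FPT algorithm. Both questions concern the following family of problems, indexed by integers $T\ge t\ge1$.

> **$(t,T)$-Gap Interval Minor**
> **Input:** An ordered graph $G$ with $\operatorname{cim}(G)\ge T$ or $\operatorname{cim}(G)<t$.
> **Question:** Is $\operatorname{cim}(G)\ge T$?

Call a 3-CNF formula *$\varepsilon$-far* if every assignment violates at least an $\varepsilon$ fraction of its clauses. *Gap-ETH* [9, 19] asserts that, for some $\varepsilon,\delta_0>0$, satisfiable formulas with $m$ clauses cannot be distinguished from $\varepsilon$-far ones in time $O(2^{\delta_0m})$. *ETH* makes the same assertion with "unsatisfiable" in place of "$\varepsilon$-far" [15].

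Our first main result determines the exponent of every problem in the family, up to an absolute constant factor. Set
$$p(t,T)=1+\frac{t}{\log(2T/t)}.$$

**Theorem 1.**

1. *Assume Gap-ETH. There is $\delta>0$ such that, whenever $\delta\,p(t,T)\ge1$, the problem $(t,T)$-Gap Interval Minor cannot be solved in time $O(n^{\delta\,p(t,T)})$, even on ordered matchings.*
2. *There is an algorithm which, given $G$ and integers $T\ge t\ge 1$, runs in time $n^{O(p(t,T))}$ and either finds a model of $K_t$ or correctly reports that $\operatorname{cim}(G)<T$.*

Thus a constant-factor approximation costs $n^{\Theta(t)}$, like exhaustive search. The guarantee $f(t)=t^2$ costs $n^{\Theta(t/\log t)}$, and $f(t)=2^{\sqrt t}$ costs $n^{\Theta(\sqrt t)}$. The theorem also identifies the achievable guarantees exactly.

**Corollary 2.** *Assume Gap-ETH. For a function $f$ with $f(t)\ge t$, the following are equivalent:*

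- *there is a polynomial-time $f$-approximation;*
- *there is an $f$-approximation running in time $g(t)\,n^{O(1)}$, for some function $g$;*
- *there is $\varepsilon>0$ such that $f(t)\ge2^{\varepsilon t}$ for all large $t$.*

Weaker hypotheses already give much of this.

**Theorem 3.**

1. *Assuming ETH, there is a constant $b$ such that no polynomial-time $f$-approximation has $f(t)\le2^{t/\log^bt}$ for all large $t$.*
2. *For every $\varepsilon\in(0,1/2)$, it is NP-hard to distinguish $\operatorname{cim}(G)\ge n^{1-\varepsilon}$ from $\operatorname{cim}(G)\le n^\varepsilon$.*
3. *Unless $\mathrm{FPT}=\mathrm{W}[1]$, there is no FPT $f$-approximation with $f(t)=\rho t$, for any positive integer $\rho$.*

Item 2 limits the structure theory of interval minors proposed in [11]. Unless $\mathrm{NP}=\mathrm{coNP}$, no efficiently checkable decomposition can exist for all graphs with $\operatorname{cim}(G)<t$ and also certify $\operatorname{cim}(G)<t^{O(1)}$. For ordinary minors, [12, 16] provide such a decomposition.

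These lower bounds are not inherited from Clique. An interval may use a different vertex for each of its adjacencies, so a graph without large cliques can have huge complete interval minors. Moreover, Clique has no FPT approximation of any kind under Gap-ETH [5], whereas our problem has one.

We control this freedom by ordering the vertices along a tree of questions and answers. Adjacency is consistency of partial assignments, as in Feige et al. [10]. The questions are chosen at random, in the spirit of the graph products and dispersers of [1, 5, 21]. The new point is that every complete interval minor yields a large *connected* set of consistent answers (Lemma 7). This extends the bounds for substitutions used in ordered Ramsey theory [4, 7, 17].

We next consider arbitrary patterns. The following problem is presented in [4] as the central one on interval minors, and its complete study is left open there.

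> **Interval Minor Detection**
> **Input:** Ordered graphs $G$ and $H$.
> **Parameter:** $h=|V(H)|$.
> **Question:** Is $H$ an interval minor of $G$?

An ordered graph is *monotone bipartite* if it consists of two stable intervals. The known tractable cases come from the permutation pattern algorithm of Guillemot and Marx [14] and its extension through twin-width [2, 3]. We use the following form, whose derivation is explained in [4, Section 1].

**Theorem 4** ([2, 3, 14]). *Testing whether the monotone $K_{s,s}$ is an interval minor of $G$ is FPT in $s$. On graphs $G$ without this interval minor, Interval Minor Detection can be solved in time $g(h,s)\,n^{O(1)}$ for some function $g$.*

To describe all tractable classes we need a notion of flatness. For an interval $A$, let $A^\circ$ be $A$ without its first and last vertices. A *box* is a pair $(A,B)$ of nonempty intervals.

- The box is *separated* if $\max A\le\min B$.
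- Its *extension* is the box $(A',B')$, where $A'$ is the smallest interval containing $A$ and all neighbors of vertices of $B^\circ$, and $B'$ is the smallest interval containing $B$ and all neighbors of vertices of $A^\circ$.
- An *$\ell$-biclique* in the box consists of intervals $A_1<\dots<A_\ell$ in $A^\circ$ and $B_1<\dots<B_\ell$ in $B^\circ$, with an edge between every $A_i$ and every $B_j$.
- The box is *$\ell$-flat* if it contains an $\ell$-biclique and is still separated after $\ell$ successive extensions.

A class $\mathcal C$ is *tame* if for every $\ell$ there is $s$ such that every graph in $\mathcal C$ with a monotone $K_{s,s}$ interval minor has an $\ell$-flat box. This is an analogue of the flat wall theorem [20], with bicliques in the role of walls. Our second main result says that it is exactly what the algorithm needs.

**Theorem 5.** *Let $\mathcal C$ be a class of ordered graphs closed under subgraphs.*

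1. *If $\mathcal C$ is tame, Interval Minor Detection for $G\in\mathcal C$ can be solved in time $g(h)\,n^{O(1)}$ for some function $g$.*
2. *Otherwise, it is W[1]-hard for $G\in\mathcal C$, and under ETH it has no algorithm running in time $g(h)\,n^{o(h)}$.*

The theorem covers every class closed under interval minors. Tame classes can have unbounded twin-width: the monotone bipartite graphs are an example. However, allowing one extra edge in these graphs makes the problem W[1]-hard (Remark 16). Hence it is already hard on $K_5$-interval-minor-free graphs.

### Hardness of the exact problem

The question of an exact FPT algorithm has an elementary answer.

**Theorem 6.** *Deciding whether $\operatorname{cim}(G)\ge t$ is W[1]-hard with parameter $t$. Under ETH it cannot be done in time $g(t)\,n^{o(t)}$.*

*Proof.* Both statements hold for Clique [6]. Given an instance $(\Gamma,k)$ of Clique, create $k$ blocks. Each block is a sequence of disjoint consecutive triangles $l_v<m_v<r_v$, one for each $v\in V(\Gamma)$. Join all pairs of vertices in different blocks, except the pairs $m_u,m_v$ with $uv\notin E(\Gamma)$. Place $k+1$ universal vertices before, between and after the blocks, and set $t=4k+1$.

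A $k$-clique of $\Gamma$ gives a $t$-clique of $G$. Conversely, in a model of $K_t$, at least $3k$ intervals avoid the universal vertices and so lie inside blocks. An edge within a block passes over at most one vertex. So a block contains at most three of the intervals, and if it contains three, the middle one is some $\{m_v\}$. Hence every block contains exactly three, and the middle ones give a $k$-clique of $\Gamma$. ∎

### Perspectives

It remains open whether Corollary 2 follows from ETH alone. Theorem 3 loses a polylogarithmic factor in the exponent, which comes from the length of the PCP that we use. It would also be interesting to extend Theorem 5 to hereditary classes, and to find a dichotomy for restrictions on $H$ instead of $G$, in the style of Grohe's theorem on homomorphisms [13].

### Organization of the paper

Section 2 introduces choice graphs and bounds their complete interval minors. Section 3 proves Theorem 1 and Corollary 2, and completes the proof of Theorem 3. Section 4, which is independent of the other two, proves Theorem 5.

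## 2 Choice graphs

We define a family of ordered graphs in which complete interval minors are controlled by cliques. We then derive items 2 and 3 of Theorem 3.

### 2.1 Definition

In a rooted tree or forest, every node counts as an ancestor of itself. A set of nodes is *closed* if it contains all ancestors of its elements.

Consider a rooted tree in which the children of each node are partitioned into *groups*. A group should be thought of as the possible answers to one question. Order the nodes in depth-first preorder, visiting the children of each node group by group. The descendants of any node then form an interval.

A *choice graph* is a graph on the nodes of such a tree, with this order, satisfying two conditions:

- **(C1)** Two nodes in the same group are not adjacent.
- **(C2)** If $u$ and $v$ are equal or adjacent, then every ancestor of $u$ is equal or adjacent to every ancestor of $v$.

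A leaf has *weight* 1, and a node whose children form $g\ge1$ groups has weight $3g$. The weight does not depend on the sizes of the groups. The weight of a set is the sum of the weights of its nodes.

### 2.2 Complete interval minors in choice graphs

**Lemma 7.** *If $G$ is a choice graph, then $\operatorname{cim}(G)$ is at most the maximum weight of a closed clique of $G$.*

*Proof.* Let $\mathcal I$ be a model of a complete graph. For $I\in\mathcal I$, let $w(I)$ be the lowest common ancestor of the nodes of $I$. Let $W$ be the set of all ancestors of the nodes $w(I)$.

The set $W$ is closed. Any two of its nodes are either ancestors of a common node or ancestors of the two ends of an edge. So $W$ is a clique by (C2). It remains to show that, for each $w\in W$, the number of intervals with $w(I)=w$ is at most the weight of $w$.

This is clear if $w$ is a leaf. Otherwise, the subtree of $w$ consists of $w$ followed by $g$ consecutive *zones*, each formed by the descendants of one group. At most one interval contains $w$, and at most $g-1$ others meet two zones. Every remaining interval with $w(I)=w$ lies in one zone, and is not contained in the subtree of a single child.

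Suppose that a zone contains three such intervals $I<J<K$. Take an edge between $I$ and $K$. By (C2), the children of $w$ above its two ends are equal or adjacent, and by (C1) they are equal. The subtree of this child is an interval meeting $I$ and $K$, so it contains $J$, a contradiction. The total is therefore at most $1+(g-1)+2g=3g$. ∎

The next lemma transfers our lower bounds to matchings. To *split* an ordered graph, replace each vertex $v$ by a run of $\deg(v)$ consecutive vertices, each carrying one of the edges of $v$.

**Lemma 8.** *If $M$ is obtained by splitting $G$, then $\operatorname{cim}(M)\le3\operatorname{cim}(G)$. If $G$ has an edge, then also $\operatorname{cim}(M)\ge\operatorname{cim}(G)$.*

*Proof.* Isolated vertices play no role in models of $K_t$ for $t\ge2$, so we may discard them. Replacing vertices by their runs then proves the second statement.

For the first, let $J_1<\dots<J_r$ be a model of $K_r$ in $M$. Let $I_j$ be the interval of vertices of $G$ whose runs meet $J_j$. If $I_j$ and $I_{j+3}$ shared a vertex, then $J_{j+1}$ and $J_{j+2}$ would lie in one run, which is stable. So $I_1,I_4,I_7,\dots$ is a model of a complete graph in $G$. ∎

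### 2.3 Two consequences

*Proof of Theorem 3, item 2.* Let $\eta=\varepsilon/3$ and $d=\lceil1/\eta\rceil$. By Zuckerman's theorem [21], it is NP-hard to distinguish $N$-vertex graphs $\Gamma$ with clique number $\omega\ge N^{1-\eta}$ from those with $\omega\le N^\eta$.

Take the tree of words of length at most $d$ over $V(\Gamma)$, with all groups singletons. Join two words if one is a prefix of the other, or if their first differing letters are adjacent in $\Gamma$. This is a choice graph $G$ with $N^d\le n\le2N^d$, and it has a clique of size $\omega^d$.

In a closed clique each word has at most $\omega$ children. So Lemma 7 gives
$$\omega^d\le\operatorname{cim}(G)\le3N(d+1)\,\omega^d.$$
For large $N$, the two cases give $\operatorname{cim}(G)\ge n^{1-\varepsilon}$ and $\operatorname{cim}(G)\le3(d+1)n^{2\eta}\le n^\varepsilon$, respectively. ∎

*Proof of Theorem 3, item 3.* By Lin's theorem [18], it is W[1]-hard to distinguish graphs $\Gamma$ with $\omega\ge k$ from those with $\omega\le k/(13\rho)$. We may assume $k\ge\rho$.

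Give a root $k$ groups of children, the $i$-th being $\{(i,v):v\in V(\Gamma)\}$. Extend each child downwards to a path on $k$ nodes. Make the root universal and make each path a clique. Make the paths of $(i,u)$ and $(j,v)$ complete to each other when $i\ne j$ and $uv\in E(\Gamma)$. This defines a choice graph $G$.

If $\omega\ge k$, then $\operatorname{cim}(G)\ge k^2$. In general, a clique meets at most $\omega$ paths, so Lemma 7 gives $\operatorname{cim}(G)\le3k+3k\omega\le6k\omega$. An approximation run with $t=\lfloor k^2/\rho\rfloor\ge k^2/(2\rho)$ thus distinguishes the two cases. ∎

## 3 Approximating the complete interval minor number

We first label a forest so that every large closed set sees almost all labels. This gives a reduction with an exponential gap, from which the lower bounds follow. The matching algorithm comes last.

### 3.1 A result on forests

Let $F_{k,d}$ be the forest of $k$ complete binary trees with $d$ levels each. It has $k(2^d-1)$ nodes.

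**Lemma 9.** *Fix $\eta\in(0,1)$ and let $c=\lceil5/\eta\rceil$. In time $2^{O(k+d)}$ one can assign to each node of $F_{k,d}$ at most $c$ labels from $[k]$, so that every closed set of at least $k$ nodes carries more than $(1-\eta)k$ distinct labels.*

*Proof.* It suffices to consider closed sets $U$ of exactly $k$ nodes. There are at most $2^{3k}$ of them. Indeed, $U$ is described by $k$ bits saying which roots it contains, and two bits for each of its nodes, in breadth-first order, saying which children it contains.

Give each node $c$ independent uniform labels. For $S\subseteq[k]$ with $|S|\le(1-\eta)k$, call $(U,S)$ *bad* if all labels of $U$ lie in $S$. The expected number of bad pairs is at most
$$2^{3k}\cdot2^k\cdot(1-\eta)^{ck}\le2^{4k}e^{-5k}<1.$$
Given some of the labels, the conditional expectation can be computed by listing the at most $2^{4k}$ pairs. We fix the labels one at a time without increasing it, and end with no bad pair. ∎

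### 3.2 The reduction

**Lemma 10.** *For every $\varepsilon\in(0,1)$ there is a constant $C$ with the following property. Given integers $k,d\ge1$ and a 3-CNF formula $\Phi$ with $m\ge k$ clauses, one can construct in time $2^{C(k+dm/k)}$ an ordered matching $M$ such that:*

- *if $\Phi$ is satisfiable, then $\operatorname{cim}(M)>k(2^d-1)$;*
- *if $\Phi$ is $\varepsilon$-far, then $\operatorname{cim}(M)<27k$.*

*Proof.* Partition the clauses into *bundles* $\Phi_1,\dots,\Phi_k$, each of size at most $2m/k$. Label $F_{k,d}$ by Lemma 9 with $\eta=\varepsilon/2$. For a node $x$, let $\Phi(x)$ be the union of the bundles whose indices label an ancestor of $x$. This formula has at most $6cdm/k$ variables.

A *view* is a pair $(x,\alpha)$, where $\alpha$ is a satisfying assignment to the variables of $\Phi(x)$. We arrange the views in a tree with one additional root. If $x$ is a root of $F_{k,d}$, the parent of $(x,\alpha)$ is the additional root. Otherwise it is $(x',\alpha')$, where $x'$ is the parent of $x$ and $\alpha'$ is the restriction of $\alpha$ to the variables of $\Phi(x')$. Siblings are grouped by their first coordinate. Thus the root has at most $k$ groups of children, and every view has at most two.

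Define $G$ by making the root universal and joining two views when their assignments agree on all common variables. Distinct views with the same first coordinate disagree, which gives (C1). Agreement is preserved by restriction, which gives (C2). So $G$ is a choice graph, with at most $1+k2^d\cdot2^{6cdm/k}$ vertices. Let $M$ be obtained by splitting $G$. The running time is as stated.

If $\Phi$ is satisfiable, the restrictions of one satisfying assignment give a view at every node of $F_{k,d}$. Together with the root, they form a clique of size $k(2^d-1)+1$. Lemma 8 gives the first conclusion.

**Claim.** *If $\Phi$ is $\varepsilon$-far, every closed clique of $G$ contains fewer than $k$ views.*

*Proof of the Claim.* The views of a closed clique have distinct first coordinates, and these form a closed set $U$ in $F_{k,d}$. The assignments agree pairwise, so they extend to one assignment of all variables. This assignment satisfies every bundle whose index labels a node of $U$. It also violates at least $\varepsilon m$ clauses, which lie in at least $\eta k$ bundles. So $U$ carries at most $(1-\eta)k$ labels, and $|U|<k$ by Lemma 9. ∎

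In this case a closed clique has weight at most $3k+6(k-1)<9k$. Lemmas 7 and 8 give $\operatorname{cim}(M)<27k$. ∎

*Proof of Theorem 1, item 1.* Take $\varepsilon,\delta_0$ from Gap-ETH and $C$ from Lemma 10. Set
$$\delta=\min\{1/28,\ \delta_0/(756C)\}.$$
Fix $T\ge t$ such that $p=p(t,T)$ satisfies $\delta p\ge1$. Since $28\le p\le1+t$, we have $t\ge27$. Let
$$k=\lfloor t/27\rfloor\ge t/54,\qquad d=\lceil\log(1+T/k)\rceil\le\log(110\,T/t)\le7\log(2T/t).$$
Then $27k\le t$ and $k(2^d-1)\ge T$. Moreover $d/k\le378/(p-1)\le756/p$.

Here $k$ and $d$ are constants. So Lemma 10 turns a formula with $m\ge k$ clauses into an instance of $(t,T)$-Gap Interval Minor in time, and hence of size, $O(2^{756Cm/p})$. Suppose that the instance can be solved in time $O(n^{\delta p})$. As $1/p\le\delta$, the total time is $O(2^{756C\delta m})=O(2^{\delta_0m})$. This contradicts Gap-ETH. ∎

*Proof of Theorem 3, item 1.* We use Dinur's quasi-linear PCP theorem [8]. It provides constants $\varepsilon,a>0$ and a polynomial-time map from 3-CNF formulas with $N$ clauses to 3-CNF formulas with $m=O(N\log^aN)$ clauses. Satisfiable formulas stay satisfiable, and unsatisfiable ones become $\varepsilon$-far. By repeating all clauses equally often, we may assume $m\ge N$.

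Set $b=a+1$, $k=\lceil\sqrt N\rceil$, $t=27k$ and $d=\lceil t/\log^bt\rceil$. Then $k+dm/k=O(N/\log N)$, so Lemma 10 runs in time $2^{o(N)}$. It gives $\operatorname{cim}(M)\ge2^d\ge f(t)$ in the satisfiable case, for large $N$, and $\operatorname{cim}(M)<t$ otherwise. A polynomial-time $f$-approximation would decide satisfiability in time $2^{o(N)}$. ∎

### 3.3 The algorithm

Exhaustive search spends $\log n$ bits on each boundary between two intervals. When a much larger model exists, many boundaries can be read from the binary expansion of a single vertex. The next lemma counts how many.

**Lemma 11.** *Let $t,D\ge1$ be integers. Consider a rooted tree in which every internal node has two children, with at least $2t\cdot2^D$ leaves. Some set of at most $\lceil2t/D\rceil$ leaves has at least $2t-1$ internal ancestors in total.*

*Proof.* We choose leaves one at a time. Let $Y$ be the set of internal ancestors of the leaves chosen so far, and suppose $|Y|<2t-1$. Removing $Y$ leaves $|Y|+1<2t$ subtrees. One of them has at least $2^D$ leaves, so it contains a leaf with at least $D$ internal ancestors inside that subtree. Choosing this leaf increases $|Y|$ by at least $D$. ∎

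*Proof of Theorem 1, item 2.* We may assume $n\ge T\ge t\ge2$. If $T<4t$, then $p(t,T)>t/3$, and we try all partitions into $t$ intervals. Otherwise, set
$$D=\lfloor\log(T/2t)\rfloor\ge1,\qquad q=\lceil2t/D\rceil.$$
Since $\log(2T/t)\le D+3\le4D$, we have $q=O(p(t,T))$.

Identify $V(G)$ with $\{0,\dots,n-1\}$ and let $L=\lceil\log n\rceil$. A *dyadic interval* is a set $[j2^i,(j+1)2^i)$ with $1\le i\le L$. Its *cut* is the position between its two halves. Each vertex lies in $L$ dyadic intervals.

The algorithm tries every set $X$ of at most $q$ vertices. For each $X$, it tries every subset of the cuts of the dyadic intervals meeting $X$. It checks whether these cuts partition $V(G)$ into a model of $K_t$. There are $O(n^q2^{qL})=n^{O(q)}$ trials.

**Claim.** *If $\operatorname{cim}(G)\ge T$, one of the trials succeeds.*

*Proof of the Claim.* Let $I_1<\dots<I_T$ be a model of $K_T$, and let $z_j=\min I_j$. Call a dyadic interval *branching* if each of its halves contains some $z_j$. Under inclusion, the branching intervals are the internal nodes of a binary tree with leaves $z_1,\dots,z_T$.

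The cut of a branching interval lies in a *gap* between some $z_j$ and $z_{j+1}$. The interval is then the smallest dyadic interval containing both points. So distinct branching intervals have their cuts in distinct gaps.

By Lemma 11, some set $X$ of at most $q$ vertices provides cuts $\gamma_1<\dots<\gamma_{2t-1}$ in distinct gaps. Partition $V(G)$ at $\gamma_2,\gamma_4,\dots,\gamma_{2t-2}$. If $\gamma_{2i-1}$ lies between $z_j$ and $z_{j+1}$, then the $i$-th part contains both points, and hence contains $I_j$. So each of the $t$ parts contains an interval of the model, and the parts are pairwise adjacent. ∎

If no trial succeeds, the algorithm reports $\operatorname{cim}(G)<T$. ∎

*Proof of Corollary 2.* The first condition implies the second. If the third fails, then $p(t,f(t))\ge t/(1+\log f(t))$ is unbounded. An FPT $f$-approximation would solve all problems $(t,f(t))$-Gap Interval Minor with one common exponent, contradicting Theorem 1.

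If the third condition holds, fix an integer $r\ge1/\varepsilon$. For large $t$, run our algorithm with $T=2^{\lfloor t/r\rfloor}$, for which $p(t,T)=O(r)$. For the finitely many remaining values of $t$, use exhaustive search. ∎

## 4 Detecting an arbitrary interval minor

We now prove Theorem 5. In a flat box we find an edge that can be deleted, following the irrelevant vertex method of [20]. When flat boxes are missing, we extract a bounded configuration that forces the position of the pattern.

### 4.1 Witnesses

The *tokens* of $H$ are the pairs $(u,e)$, where $u$ is an end of the edge $e$, together with one token for each isolated vertex. There are at most $h^2$ tokens. A *witness* of $H$ in $G$ is a map $\varphi$ from tokens to $V(G)$ such that:

- the two tokens of each edge are sent to the ends of an edge of $G$;
- if $u<v$, every token of $u$ is sent strictly before every token of $v$.

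A model gives a witness. Conversely, the intervals spanned by the images of the tokens of each vertex form a model. A witness sends distinct edges to distinct edges, and left ends to left ends.

### 4.2 Tame classes

**Lemma 12.** *Let $\ell=h^2+1$, and let $(A,B)$ be a box of $G$ that is still separated after $\ell$ extensions. Let $e$ be an edge between $A^\circ$ and $B^\circ$ such that the box contains an $(\ell-1)$-biclique in $G-e$. If $H$ is an interval minor of $G$, then it is an interval minor of $G-e$.*

*Proof.* Let $\varphi$ be a witness. Write $(P_i,Q_i)$ for the $i$-th extension of $(A,B)$, and let $U_i=P_i^\circ\cup Q_i^\circ$. These sets increase with $i$. Hence for some $i\in[\ell]$ no token is sent to $U_i\setminus U_{i-1}$. Set $(P,Q)=(P_i,Q_i)$. This box is separated.

Call an edge used by $\varphi$ *inner* if it has an end in $P^\circ\cup Q^\circ$. An end in $P^\circ$ lies in $P_{i-1}^\circ$, so the other end lies in $Q$. The same holds with $P$ and $Q$ exchanged. Thus every inner edge has its left end in $P$ and its right end in $Q$.

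The *left tokens* are those at left ends of inner edges, and those of isolated vertices sent to $P^\circ$. Define *right tokens* symmetrically. All other tokens are sent outside $P^\circ\cup Q^\circ$.

Let $x_1<x_2<\cdots$ be the distinct images of the left tokens, and $y_1<y_2<\cdots$ those of the right tokens. Each list has at most $\ell-1$ terms. Let $(A_j),(B_j)$ be the biclique in $G-e$. Replace each inner edge $x_jy_{j'}$ by an edge of $G-e$ between $A_j$ and $B_{j'}$. Move a left token of an isolated vertex from $x_j$ into $A_j$, and a right one from $y_j$ into $B_j$. The other tokens stay in place.

We check that each strict inequality $\varphi(\sigma)<\varphi(\tau)$ is preserved.

- This is clear if both tokens are left, both are right, or neither moves.
- If one is left and the other right, then $\sigma$ is the left one, because $\max P\le\min Q$. The inequality follows from $A^\circ<B^\circ$.
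- If $\sigma$ is left and $\tau$ does not move, then $\varphi(\tau)>\min P$ and $\varphi(\tau)\notin P^\circ$. So $\varphi(\tau)\ge\max P$, while $\sigma$ moves into $P^\circ$. The other three cases with one unmoved token are symmetric.

The new map is therefore a witness. It avoids $e$, since the edges that we did not replace have no end in $P^\circ$. ∎

*Proof of Theorem 5, item 1.* Let $\ell=h^2+1$. We search all boxes and edges for a pair satisfying Lemma 12. Extensions can be computed in polynomial time. The biclique is tested by Theorem 4, applied to the graph formed by the edges other than $e$ between $A^\circ$ and $B^\circ$. Whenever we find such a pair, we delete $e$ and repeat. This preserves the answer and keeps the graph in $\mathcal C$.

The final graph has no $\ell$-flat box, since any edge between the last intervals $A_\ell$ and $B_\ell$ of its biclique could be deleted. By tameness, it excludes the monotone $K_{s,s}$ for some $s$ depending only on $h$ and $\mathcal C$. We conclude with Theorem 4. ∎

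### 4.3 Frames

A set $D$ of edges *exposes* a box if some iterated extension of the box, computed using only the edges of $D$, is not separated. This property is preserved when $D$ or the box is enlarged.

A *frame* is an ordered graph with edge set $D$ and exactly four isolated vertices $a_1<a_2<b_1<b_2$, such that $D$ exposes the box $([a_1,a_2],[b_1,b_2])$ and no proper subset of $D$ does.

A *filling* of the frame replaces these four vertices by nonempty intervals $A_1,A_2,B_1,B_2$, called *slots*. It then adds *new edges* between $A_1\cup A_2$ and $B_1\cup B_2$, covering all vertices of the slots. The filling is *thin* if the new edges form a matching.

Consider a box of a filling whose four ends lie in the four respective slots. A subset of $D$ exposes it if and only if that subset exposes the box of the frame. Indeed, at every step the same ends of edges of $D$ lie in the interiors.

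**Lemma 13.** *If $\mathcal C$ is closed under subgraphs and is not tame, then there is a frame all of whose thin fillings belong to $\mathcal C$.*

*Proof.* Fix $\ell$ for which tameness fails. Given $N$, let $r=(8\ell+1)N$ and $s=2r+\ell+2$. Take $G\in\mathcal C$ with no $\ell$-flat box and with a model $I_1<\dots<I_s<J_1<\dots<J_s$ of the monotone $K_{s,s}$ that partitions $V(G)$.

The *central box*, formed by the middle $\ell+2$ intervals on each side, contains an $\ell$-biclique. So it is not separated after $\ell$ extensions. Each extension moves at most four ends of the box, and each move is caused by one edge. Hence a set $D_0$ of at most $4\ell$ edges exposes the central box.

These edges have at most $8\ell$ ends. So among $I_1,\dots,I_r$ there are $N$ consecutive intervals containing none of them. Let $A_1$ be their union. Choose $A_2$ in the same way among the last $r$ intervals $I_i$, and $B_1,B_2$ among the first and last $r$ intervals $J_j$.

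The box $([\min A_1,\max A_2],[\min B_1,\max B_2])$ contains the central box, so $D_0$ exposes it. Let $D\subseteq D_0$ be minimal with this property. Keep the edges of $D$ and their ends, and represent each of $A_1,A_2,B_1,B_2$ by one isolated vertex. This is a frame with at most $4\ell$ edges.

Every thin filling of this frame with at most $N$ new edges is a subgraph of $G$. To see this, assign the vertices of each slot, in order, to distinct intervals of the model inside the corresponding set. Then choose an edge of $G$ for each new edge. These choices do not conflict, since the new edges form a matching.

There are finitely many frames with at most $4\ell$ edges. One of them occurs for infinitely many $N$, and it has the required property. ∎

Minimality makes frames rigid, much as it does for cores in homomorphism problems [13].

**Lemma 14.** *Let $H$ and $G$ be fillings of the same frame, with edge set $D$. Suppose that each slot of $H$ has more than $|D|$ vertices. Then every witness of $H$ in $G$ sends each edge of $D$ to itself, and each new edge to a new edge.*

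*Proof.* At most $|D|$ edges of $H$ are sent into $D$. So each slot of $H$ contains an end of a new edge that is sent to a new edge. These four vertices are the ends of a box $R_H$ of $H$. Let
$$R_G=([\min A_1,\max A_2],[\min B_1,\max B_2])$$
be the box spanned by the slots of $G$. Let $D'$ be the image of $D$.

Write $(P_i,Q_i)$ for the $i$-th extension of $R_H$ using $D$, and $(P'_i,Q'_i)$ for the $i$-th extension of $R_G$ using $D'$.

**Claim.** *Each end of $P_i$ has a token sent into $P'_i$, and each end of $Q_i$ has a token sent into $Q'_i$.*

*Proof of the Claim.* For $i=0$, this follows from the choice of $R_H$. Assume it for $i$. All tokens of a vertex $u\in P_i^\circ$ are then sent into $(P'_i)^\circ$. So if $uv\in D$, the token $(v,uv)$ is sent into $Q'_{i+1}$. Each end of $Q_{i+1}$ is either such a vertex $v$ or an end of $Q_i$. The argument for $P_{i+1}$ is symmetric. ∎

For some $i$ we have $\max P_i>\min Q_i$. The Claim gives $\max P'_i>\min Q'_i$, so $D'$ exposes $R_G$.

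A new edge of $G$ has its left end in the first interval of $R_G$ and its right end in the second. It therefore contributes nothing to the extension of a separated box containing $R_G$. Hence $D'\cap D$ already exposes $R_G$. By minimality $D\subseteq D'$, and since $|D'|=|D|$ we get $D'=D$.

Choose, for each vertex covered by $D$, any one of its tokens. The witness then induces a strictly increasing map from this finite set of vertices to itself, which must be the identity. So it fixes every edge of $D$. As distinct edges have distinct images, new edges are sent to new edges. ∎

### 4.4 Hardness

The reduction below selects vertices by means of pairs of nested edges. This device comes from the hardness proof of Guillemot and Marx [14] for the partitioned permutation pattern problem.

**Lemma 15.** *Fix a frame. There is a polynomial-time reduction from an instance $(\Gamma,k)$ of Clique to an instance $(G,H)$ of Interval Minor Detection, in which $G$ is a thin filling of the frame and $|V(H)|=O(k)$.*

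*Proof.* Some edge of $D$ has an end $z$ in the interior of one of the two intervals of the frame's box, since otherwise this box would be its own extension. Reversing all orders if necessary, we may assume $a_1<z<a_2$. By adding universal vertices to $\Gamma$, we may assume $k\ge\max\{2,|D|\}$. Let $V(\Gamma)=[N]$.

Both $H$ and $G$ are fillings of the frame. Both have *guard* edges $e_0,\dots,e_{2k+1}$ and $f_0,\dots,f_k$, and intervals $X_1,\dots,X_k$ and $Y_1,\dots,Y_k$. The slots are ordered as follows, where a guard stands for its end in that slot:
$$\begin{aligned}
A_1&:\ e_0,\ e_1,\ \dots,\ e_{2k+1},\\
A_2&:\ f_0,\ X_1,\ f_1,\ \dots,\ X_k,\ f_k,\\
B_1&:\ e_0,\ f_0,\ e_1,\ \dots,\ e_k,\ f_k,\ e_{k+1},\\
B_2&:\ Y_1,\ e_{k+2},\ Y_2,\ \dots,\ Y_k,\ e_{2k+1}.
\end{aligned}$$

In $H$, the interval $X_i$ is $x_i^-<x_i<x_i^+$, and $Y_i$ is $y_i^-<y_i<y_i^+$. We add the edges $x_i^-y_i^+$ and $x_i^+y_i^-$ for all $i$, and $x_iy_j$ for all $i\ne j$.

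In $G$, the interval $X_i$ is the concatenation, over $v=1,\dots,N$, of $x_{i,v}^-<X_{i,v}<x_{i,v}^+$. Similarly, $Y_i$ is the concatenation of $y_{i,v}^-<Y_{i,v}<y_{i,v}^+$. We add the edges $x_{i,v}^-y_{i,v}^+$ and $x_{i,v}^+y_{i,v}^-$. The intervals $X_{i,v}$ and $Y_{i,v}$ start out empty. For all $i\ne j$ and every ordered pair $(u,v)$ with $uv\in E(\Gamma)$, we insert a fresh vertex in $X_{i,u}$ and a fresh vertex in $Y_{j,v}$, and join them. The filling $G$ is thin.

Suppose that $v_1,\dots,v_k$ is a clique of $\Gamma$. Represent $x_i^-,x_i,x_i^+$ by $x_{i,v_i}^-,X_{i,v_i},x_{i,v_i}^+$, and treat $Y_i$ in the same way. Represent every other vertex by its copy. This is a model of $H$.

Conversely, take a witness of $H$ in $G$. By Lemma 14, it fixes $z$ and sends new edges to new edges. So the $2k+2$ edges starting in $A_1$ are sent, in order, to new edges starting before $z$. There are exactly $2k+2$ of those, so every $e_i$ is fixed.

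The right end of $f_i$ is the only vertex between the right ends of $e_i$ and $e_{i+1}$. So every $f_i$ is fixed as well. Consequently, edges between $X_i$ and $Y_j$ are sent to edges between $X_i$ and $Y_j$.

The edges $x_i^-y_i^+$ and $x_i^+y_i^-$ are nested, so their images are nested too. Among the edges of $G$ between $X_i$ and $Y_i$, the only nested pairs are $x_{i,v}^-y_{i,v}^+$ and $x_{i,v}^+y_{i,v}^-$ for a common $v$. Call this vertex $v_i$. All tokens of $x_i$ are then sent into $X_{i,v_i}$, and all tokens of $y_i$ into $Y_{i,v_i}$. For $i\ne j$, the image of $x_iy_j$ shows that $v_iv_j\in E(\Gamma)$. So $v_1,\dots,v_k$ is a clique. ∎

*Proof of Theorem 5, item 2.* Apply Lemma 15 to the frame given by Lemma 13. The resulting host graphs belong to $\mathcal C$. The parameter grows linearly, so both W[1]-hardness and the ETH lower bound [6] transfer from Clique. ∎

**Remark 16.** The ordered graph $a_1<z<z'<a_2<b_1<b_2$ with the single edge $zz'$ is a frame. Each of its fillings is a monotone bipartite graph plus one edge. A monotone bipartite graph has no $K_4$ interval minor, so such a filling has no $K_5$ interval minor. By Lemma 15, Interval Minor Detection is W[1]-hard on these graphs.
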